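\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\noindent{\bf Proof:}\ }{\hfill$\diamond$\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\En}{\mathcal E}
\newcommand{\odd}{\ \mathrm{odd}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{{\bf A short proof of transience\\ on dynamically oriented lattices}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract:}
\end{center}
Guillotin-Plantard and Le Ny proved that the simple random walk on
$\Z^2$ becomes transient when the horizontal lines are made one-way by
tossing coins whose biases are read along an orbit of a dynamical
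system, provided the biases satisfy an integrability condition. We give
a short, self-contained proof of their theorem. Two summations by parts
in a single three-term recurrence bound the Green function, for every
choice of the orientations, in terms of their partial sums. It then
suffices to know that a sum of independent signs is seldom small. The
argument also shows that the integrability condition can be replaced by
non-degeneracy of the coins.

\section{Introduction}

Random walks on lattices with one-way horizontal lines are a discrete
model of transport in a layered medium. Campanino and Petritis
\cite{CP} found that the type of such a walk depends on the directions
of the lines: it is recurrent if they alternate, and almost surely
transient if they are chosen by independent fair coins.
Guillotin-Plantard and Le Ny \cite{GL} extended the second result to
inhomogeneous or correlated orientations generated by a dynamical
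system. Their proof estimates return probabilities at fixed times. It
discards the paths with atypical range or local times, uses a
conditional local estimate for the horizontal coordinate, and controls
a random walk in random scenery by Gaussian smoothing, H\"older's
inequality and an entropy bound.

P\`ene \cite{Pe} later treated stationary orientations under
decorrelation hypotheses, and a local limit theorem for the i.i.d.\ case
was proved in \cite{CGPS}. The work closest to ours is that of Br\'emont
\cite{B1,B2}, who characterized recurrence for every fixed environment.
He observes the walk on the horizontal axis, a reduction that goes back
to \cite{CP}, and applies the Chung--Fuchs test \cite{CF}. The main work
is then to estimate the characteristic function of an excursion, which
he does through Galton--Watson trees and continued fractions.

In this paper we prove the transience theorem of \cite{GL} in full. We
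keep the reduction to the axis, but we never compute or expand the
characteristic function. The recurrence that it satisfies is multiplied
once by the conjugate of the solution and divided once by the solution.
These are the classical energy identity and Riccati substitution for
second order difference equations. Our contribution is the observation
that together they give, in a few lines, an explicit bound on the Green
function. No estimate on the paths of the walk is needed, and no result
of the papers above is used.

Section 2 recalls the model and states the results, which are proved in
Section 3. Examples are given in Section 4, and Section 5 completes the
comparison with earlier work.

\section{Model and results}

\subsection{Dynamically oriented lattices}

A sequence of {\em orientations} $\eps\in\{-1,+1\}^{\Z}$ defines a
directed graph $\mathbb L^\eps$ with vertex set $\Z^2$. Three edges leave
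each vertex $(k,y)$. They lead to $(k,y+1)$, $(k,y-1)$ and
$(k+\eps_y,y)$.

Let $T$ be an invertible measure-preserving transformation of a
probability space $(E,\mathcal A,\mu)$, and let $f:E\to[0,1]$ be
measurable. For $x\in E$, the {\em quenched law} $\pee_T^{(x)}$ makes the
$\eps_y$ independent, with
\[
\pee_T^{(x)}[\eps_y=+1]=f(T^yx).
\]
The {\em annealed law} is $\pee_\mu=\int_E\pee_T^{(x)}\,d\mu(x)$. Under
this law $\eps$ is stationary. The corresponding expectations are written
$\E_T^{(x)}$ and $\E_\mu$. Throughout, $1/0=\infty$.

\subsection{Simple random walk on $\mathbb L^\eps$}

Given $\eps$, the walk $M_n=(X_n,Y_n)$ follows each of the three outgoing
edges with probability $1/3$. We write $\pee_z$ and $\E_z$ for its law
and expectation when $M_0=z$, and
\[
G(\eps)=\sum_{n\ge0}\pee_{(0,0)}[M_n=(0,0)]
\]
for its Green function at the origin. If $G(\eps)<\infty$, all vertices
are transient. Indeed the chain is irreducible unless $\eps$ is constant,
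in which case transience is obvious.

\begin{theorem}[Guillotin-Plantard and Le Ny]\label{main}
Suppose that
\begin{equation}\label{C}
K:=\int_E\frac{d\mu}{\sqrt{f(1-f)}}<\infty .
\end{equation}
Then $\E_\mu[G]<\infty$, and the walk on $\mathbb L^\eps$ is transient
\begin{enumerate}
\item for $\pee_\mu$-a.e.\ $\eps$ (annealed case);
\item for $\mu$-a.e.\ $x$ and $\pee_T^{(x)}$-a.e.\ $\eps$ (quenched case).
\end{enumerate}
\end{theorem}

A change in the last step of the proof gives the following variant.

\begin{theorem}\label{ext}
Assertions 1 and 2 hold whenever $0<f<1$ $\mu$-a.e. They also hold if $T$
is ergodic and $\mu(0<f<1)>0$.
\end{theorem}

\noindent{\bf Remarks}
\begin{enumerate}
\item The normalization $\int_E f\,d\mu=1/2$ of \cite{GL} is not needed.
\item Our bound on $G$ involves only $\eps_1,\eps_2,\dots$ The proofs
therefore also cover a non-invertible $T$ with the marginals
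$f(T^{|y|}x)$, a case considered in \cite{GL}.
\end{enumerate}

\section{Proofs}

In Sections \ref{axis} and \ref{green} the sequence $\eps$ is fixed and
arbitrary.

\subsection{The walk embedded in the horizontal axis}\label{axis}

The vertical coordinate $Y$ is a lazy simple random walk, so
$\tau=\min\{n\ge0:Y_n=0\}$ is a.s.\ finite. For $\theta\in[-\pi,\pi]$ and
$y\in\Z$, put
\[
u_y=\E_{(0,y)}\big[e^{i\theta X_\tau}\big],\qquad
d_y=u_{y+1}-u_y,\qquad
\En(\theta)=\sum_{y\ge0}|d_y|^2 .
\]
Thus $u_0=1$. The Markov property and the invariance of $\mathbb L^\eps$
under horizontal translations have two consequences. First, for $y\ge0$,
a walk started on level $y+1$ must reach level $y$ on its way to the
axis. Hence $u_{y+1}$ is $u_y$ times a characteristic function, and
$|u_{y+1}|\le|u_y|$. Second, conditioning on the first step gives
$3u_y=u_{y+1}+u_{y-1}+e^{i\theta\eps_y}u_y$ for $y\ge1$, that is,
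\begin{equation}\label{rec}
d_y-d_{y-1}=(1-e^{i\theta\eps_y})\,u_y,\qquad y\ge1 .
\end{equation}

\begin{lemma}\label{energy}
We have
$\displaystyle G(\eps)\le\frac3{2\pi}\int_{-\pi}^{\pi}
\frac{d\theta}{\En(\theta)}$.
\end{lemma}

\begin{pf}
Multiply (\ref{rec}) by $\bar u_y$ and sum by parts:
\[
\sum_{y=1}^N(1-e^{i\theta\eps_y})|u_y|^2
=d_N\bar u_N-d_0-\sum_{y=0}^{N-1}|d_y|^2 .
\]
The left side has nonnegative real part, and $\re(d_N\bar u_N)\le0$
because $|u_{N+1}|\le|u_N|$. Letting $N\to\infty$, we get
$\En\le-\re d_0=1-\re u_1$.

Start the walk at the origin. The values of $X_n$ at the successive times
when $Y_n=0$ form a random walk on $\Z$, whose expected number of visits
to $0$ is $G(\eps)$. Its i.i.d.\ increments have characteristic function
$\chi=(e^{i\theta\eps_0}+u_1+u_{-1})/3$. By Fourier inversion,
\[
G(\eps)=\lim_{s\uparrow1}\sum_{k\ge0}\frac{s^k}{2\pi}
\int_{-\pi}^{\pi}\chi^k\,d\theta
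=\lim_{s\uparrow1}\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{1-s\chi}.
\]
To conclude, note that
$|1-s\chi|\ge s(1-\re\chi)\ge s(1-\re u_1)/3\ge s\En/3$.
\end{pf}

\subsection{A bound on the Green function}\label{green}

Let $S_0=0$ and, for $n\ge1$,
\[
S_n=\eps_1+\dots+\eps_n,\qquad A_n=\sum_{j=0}^{n-1}|S_{j+n}-S_j| .
\]
If $n$ is odd, every term of $A_n$ is at least $1$. The next lemma says
that the energy $\En$ can be small only on a short interval of
frequencies.

\begin{lemma}\label{riccati}
If $n\ge1$ and $\En(\theta)\le\frac1{8n}$, then $|\theta|\,A_n\le\pi$.
\end{lemma}

\begin{pf}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_{y=0}^{2n-1}|d_y|\le\sqrt{2n\En}\le\frac12 .
\end{equation}
Since $u_0=1$, it follows that $|u_y|\ge1/2$ for $0\le y\le2n$. Let
$0\le j<n$. Divide (\ref{rec}) by $u_y$ and sum by parts:
\[
\sum_{y=j+1}^{j+n}(1-e^{i\theta\eps_y})
=\frac{d_{j+n}}{u_{j+n}}-\frac{d_j}{u_j}
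+\sum_{y=j}^{j+n-1}\frac{d_y^2}{u_yu_{y+1}} .
\]
The left side equals $a(1-e^{i\theta})+b(1-e^{-i\theta})$, where $a$ and
$b$ count the positive and negative signs, so that $a-b=S_{j+n}-S_j$. Its
modulus is at least
$|a-b|\,|1-e^{i\theta}|\ge\frac2\pi|\theta|\,|a-b|$. Therefore
\[
\frac2\pi|\theta|\,|S_{j+n}-S_j|\le2|d_{j+n}|+2|d_j|+4\En .
\]
Summing over $j$ and using (\ref{cs}), we get
$\frac2\pi|\theta|A_n\le1+4n\En\le2$.
\end{pf}

\begin{proposition}\label{det}
For every sequence of orientations,
\[
G(\eps)\le24+48\sum_{n\ge1\odd}\frac1{A_n}.
\]
\end{proposition}

\begin{pf}
Every $t\in[0,\infty]$ satisfies $t\le1+2\,\#\{n\odd:1\le n\le t\}$.
Taking $t=1/(8\En(\theta))$ and using Lemma \ref{riccati}, we obtain
\[
\frac1{\En(\theta)}\le8+16\sum_{n\ge1\odd}
\mathbf 1_{\{|\theta|\le\pi/A_n\}} .
\]
Integrate this inequality and apply Lemma \ref{energy}.
\end{pf}

\subsection{Proof of the transience theorem}

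The randomness of the orientations enters through a standard
concentration estimate of Kolmogorov--Rogozin type, whose usual proof we
include.

\begin{lemma}\label{signs}
Let $S$ be the sum of an odd number $n$ of independent signs, equal to
$+1$ with probabilities $p_1,\dots,p_n$, and let $V=\sum_yp_y(1-p_y)$.
Then $\E[1/|S|]\le(2+\log n)/\sqrt V$.
\end{lemma}

\begin{pf}
We may assume $V>0$. The characteristic function of the $y$-th sign has
modulus $(1-4p_y(1-p_y)\sin^2t)^{1/2}\le e^{-2p_y(1-p_y)\sin^2t}$. Hence,
for every $k\in\Z$,
\[
\pee[S=k]\le\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-2V\sin^2t}\,dt
\le\frac1\pi\int_\R e^{-8Vt^2/\pi^2}dt\le\frac1{\sqrt V}.
\]
The possible values of $S$ are the odd $k\in[-n,n]$, and the sum of
$1/|k|$ over these values is at most $2+\log n$.
\end{pf}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $v=f(1-f)$ and $V_n=\sum_{y=1}^nv\circ T^y$. For odd $n$, the
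convexity of $t\mapsto1/t$ and of $t\mapsto1/\sqrt t$ gives
\begin{equation}\label{convex}
\frac1{A_n}\le\frac1{n^2}\sum_{j=0}^{n-1}\frac1{|S_{j+n}-S_j|},
\qquad
\frac1{\sqrt{V_n}}\le\frac1{n^{3/2}}\sum_{y=1}^n
\frac1{\sqrt{v\circ T^y}} .
\end{equation}
By stationarity and Lemma \ref{signs}, applied under $\pee_T^{(x)}$,
\[
\E_\mu\Big[\frac1{A_n}\Big]
\le\frac1n\,\E_\mu\Big[\frac1{|S_n|}\Big]
\le\frac{2+\log n}{n}\int_E\frac{d\mu}{\sqrt{V_n}}
\le K\,\frac{2+\log n}{n^{3/2}} .
\]
This is summable, so $\E_\mu[G]<\infty$ by Proposition \ref{det}. In
particular
\[
\int_E\pee_T^{(x)}[G=\infty]\,d\mu(x)=\pee_\mu[G=\infty]=0,
\]
which proves both assertions.\hfill$\diamond$

\subsection{Proof of the variant without integrability}

By Birkhoff's theorem, $V_n/n$ converges $\mu$-a.e.\ to the conditional
expectation $\bar v$ of $v$ given the $T$-invariant sets. Under either
hypothesis of Theorem \ref{ext} we have $\bar v>0$ a.e.: in the first
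case $v>0$ a.e., and in the second $\bar v=\int_Ev\,d\mu>0$.

Fix $x$ such that $V_n(x)/n\to\bar v(x)>0$. Since
$\max_{k\le2n}|V_k(x)-k\bar v(x)|=o(n)$, for large $n$ we have
$V_{j+n}(x)-V_j(x)\ge n\bar v(x)/2$ for all $0\le j<n$. Lemma \ref{signs}
and the first inequality in (\ref{convex}) then give
$\E_T^{(x)}[1/A_n]=\mathcal O(n^{-3/2}\log n)$ along odd $n$. So
$\E_T^{(x)}[G]<\infty$ by Proposition \ref{det}. This proves the quenched
assertion, and the annealed one follows by integrating
$\pee_T^{(x)}[G=\infty]=0$ over $x$.\hfill$\diamond$

\section{Examples}

{\bf 1. Independent orientations:} For $f\equiv1/2$ we have $K=2$, and
Theorem \ref{main} gives the transience theorem of \cite{CP} for fair
coins.

\medskip
\noindent{\bf 2. Rotations:} Let $T$ be a rotation of $\R/\Z$, equipped
with Lebesgue measure, and let $f(x)=\cos^2(2\pi x)$. Condition (\ref{C})
fails, and the type of the walk was left undecided in
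\cite[Section 4]{GL}. Since $0<f<1$ outside a finite set,
Theorem \ref{ext} gives almost sure transience for every angle.

\medskip
\noindent{\bf 3. Deterministic orientations:} If $\eps_y=+1$ for all
$y\ge1$, then $A_n=n^2$, and the walk is transient however the other
lines are oriented. If $\eps_y=(-1)^y$, then $A_n=n$ for odd $n$. The
series in Proposition \ref{det} then diverges logarithmically, in
agreement with the recurrence proved in \cite{CP}.

\section{Comments}

As a qualitative test for transience, Proposition \ref{det} is not new.
Br\'emont \cite[Corollary 1.3]{B1} shows that the walk is transient if
$\sum_n1/\Phi_+(n)<\infty$, for an increasing function $\Phi_+$ that
satisfies $\Phi_+(n)^2\ge\sum_{0\le j<k\le n}(S_k-S_j)^2$. Centering
$S_0,\dots,S_{2n-1}$ at their mean and applying Cauchy--Schwarz gives
$A_n\le\Phi_+(2n)$, so his test contains ours. In particular Theorem
\ref{ext} can also be deduced from his work. What we add is the direct
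proof by Lemmas \ref{energy} and \ref{riccati}. The way in which
(\ref{C}) enters at the end, through the characteristic function of a
sign, convexity and the invariance of $\mu$, parallels \cite{GL}. Here it
is applied to $S_n$ itself, rather than to a sum weighted by local times.

Related tools appear for other models. Kwa\'snicki \cite{Kw} studies the
continuous counterpart of the embedded walk, namely the boundary trace of
a shift-invariant diffusion in a half-plane. Bou-Rabee and Peres
\cite{BP} use a variational estimate at each frequency to prove
transience when both the horizontal and the vertical lines are oriented
by fair coins.

Our argument is short because it sums over time from the outset and seeks
only an upper bound. For the same reason it gives neither the decay of
the return probabilities \cite{CGPS} nor a recurrence criterion
\cite{B1}. The law of large numbers and the functional limit theorem of
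\cite{GL} are independent of the transience theorem and are not revisited
here.

\end{document}
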